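\documentclass{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xn}{\mathbf{X}_n}
\newcommand{\GT}{\hat{\theta}^{\mathrm{(GT)}}}
\newcommand{\intd}{\,\mathrm{d}}

\title{Optimal estimation of high-order missing masses:\\ a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ independent draws from a discrete distribution $P$, the $r$-order missing mass is the sum of the $r$-th powers of the probabilities of the symbols that were not drawn. Favaro and Naulet showed that its minimax rate under relative loss is $n^{-\alpha/2}$ when $P$ has a second-order regularly varying tail of index $\alpha$, and that a Good-Turing estimator attains this rate. We give a short elementary proof of their non-asymptotic theorem. For the lower bound, we perturb Zipf's law by Gaussian noise and integrate by parts in the coordinates of the observed symbols. This replaces all use of the Pitman-Yor process and the stable subordinator, and keeps the original constants. The upper bound follows from Bernstein's inequality and one Gamma integral. Its constant is incorrect as originally printed: we prove the bound under the original hypotheses with a corrected constant, and we show that a correction is unavoidable.
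\end{abstract}


\section{Introduction}

How much probability is carried by the symbols that a sample has missed? The question goes back to Turing and Good \cite{Good}. Let $\Xn=(X_1,\ldots,X_n)$ be independent draws from an unknown distribution $P=\sum_jp_j\delta_j$ on a countably infinite alphabet, which we take to be $\{0,1,2,\ldots\}$. Let $Y_{n,j}$ be the number of occurrences of the symbol $j$, and let $M_{n,r}=\sum_jI(Y_{n,j}=r)$. For an integer $r\geq1$, the $r$-order missing mass and its Good-Turing estimator are
\[
  \theta_r=\theta_r(P;\Xn)=\sum_jp_j^rI(Y_{n,j}=0),\qquad \GT_r=\frac{M_{n,r}}{\binom nr}.
\]
The ordinary missing mass is $\theta_1$. Errors are measured by the relative loss $\ell(\hat\theta,\theta)=|\hat\theta/\theta-1|$. We only use this loss when $P$ has infinite support, so that $\theta_r>0$.

Under squared error no assumption on $P$ is needed. Chandra and Thangaraj \cite{CT} proved that $\GT_r$ is rate optimal for that loss, and Yi and You \cite{YY} found the exact minimax constant for $r=1$. Under relative loss, no estimator of $\theta_1$ is consistent for all $P$ \cite{MO}, whereas $\GT_1$ is consistent for regularly varying tails of index $\alpha\in(0,1)$ \cite{OD,BBO}. Ayed, Battiston, Camerlenghi and Favaro \cite{ABCF} obtained an asymptotic lower bound of order $n^{-\alpha/2}$ for $r=1$ from a stable process prior. Favaro and Naulet \cite[Theorem~4]{FN} then gave matching non-asymptotic upper and lower bounds, for every $r$, over a class defined by a second-order tail condition. This is the main theorem of \cite{FN}, and we know of no other proof of it. All references to \cite{FN} concern the arXiv text, which is the only version we have consulted.

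\subsection{Our contributions}

We give a simpler proof of \cite[Theorem~4]{FN}. The main simplification is in the lower bound. As in \cite{ABCF,FN}, we bound the minimax risk by a Bayes risk. In \cite{FN} the prior is a Pitman-Yor process. The Bayes risk is bounded through the posterior characterization of that process, the mean number of blocks of its partition, and an anti-concentration inequality for Beta laws. To show that the prior charges the class, \cite{FN} uses the stable subordinator, its fractional moments, the Ferguson-Klass representation, and a uniform fluctuation bound for Poisson processes.

We never compute a posterior. If the weights of the \emph{observed} symbols are multiplied by a common factor and $P$ is renormalized, then all the unobserved masses change by a common factor, and $\theta_r$ changes by its $r$-th power. When the log-weights are independent Gaussians, this operation translates only about $n^\alpha$ coordinates, and its Fisher information is $O(n^\alpha)$. Integration by parts turns this into a lower bound of order $rn^{-\alpha/2}$. The method is that of van Trees \cite{vT,GL}, applied here to a truncated error and in a direction selected by the sample. The scaling plays the role that the posterior factorization of $\theta_r$ plays in \cite{FN}. Information bounds for the missing mass under quadratic criteria appear in \cite{Zhang,CRT,YY}, and \cite{YY} also builds priors by normalizing independent weights.

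For the upper bound we keep the plan of \cite{BBO,FN}, which is to control the estimator and its target separately. We center both at their common Poisson mean. Negative association, the concentration results of \cite{BBO} and the binomial moment estimates of \cite{FN} are then not needed. Altogether, the proof quotes three textbook facts: Gaussian integration by parts, Bernstein's inequality for independent variables, and the value of the median of a Poisson law.

One qualification is necessary. We prove the lower bound with exactly the constants of \cite{FN}, but the upper bound is false with the constant printed there. We prove it under the same hypotheses with an additional factor that depends only on $(\alpha,r)$, and we show that such a factor cannot be avoided. The rate, and the optimality of $\GT_r$, are unaffected.

\subsection{Organization of the paper}

Section~\ref{sec:dev} states a deviation inequality for $\GT_r$ that holds for every $P$. Section~\ref{sec:opt} states the minimax theorem and discusses its constants. Section~\ref{sec:rare} extends the argument to the rare-type match problem. The proofs are collected in Appendix~\ref{sec:proofs}.


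\section{Estimation of $\theta_r(P;\mathbf{X}_n)$ and a deviation inequality}\label{sec:dev}

It is convenient to work on the scale of the counts. Put $\lambda_j=np_j$ and
\[
  \Theta=\frac{n^r}{r!}\theta_r,\qquad \hat\Theta=\frac{n^r}{r!}\GT_r,\qquad
  \mu_k=\sum_je^{-\lambda_j}\frac{\lambda_j^k}{k!}\quad(k\geq1).
\]
If the $Y_{n,j}$'s were Poisson with means $\lambda_j$, then $\Theta$ and $M_{n,r}$ would both have mean $\mu_r$.

\begin{proposition}\label{pro:dev}
  Let $n\geq3$, $1\leq r\leq n$, $x\geq1$ and $H\geq\max_{r\leq k\leq2r}k\mu_k$. With probability at least $1-6e^{-x}$,
  \[
    \Theta\geq\mu_r-2^r\sqrt{Hx/r}\qquad\text{and}\qquad
    |\hat\Theta-\Theta|\leq e^r\Big(5\sqrt{Hx}+2(x+\log n)^rx\Big).
  \]
\end{proposition}

The proof is given in Appendix~\ref{sec:proof-dev}.


\section{Optimal estimation of $\theta_r(P;\mathbf{X}_n)$}\label{sec:opt}

Let $\bar F_P(y)=\sum_jI(p_j>y)$. For $\alpha\in(0,1)$ and $\beta,C,C'>0$, the class $\Sigma=\Sigma(\alpha,\beta,C,C')$ of \cite{FN} consists of the distributions for which $L_\alpha(P)=\lim_{y\to0}y^\alpha\bar F_P(y)$ exists in $[C,\infty)$ and
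\begin{equation}\label{eq:class}
  \sup_{y\in(0,1)}y^{-\beta}\Big|\frac{\bar F_P(y)}{L_\alpha(P)y^{-\alpha}}-1\Big|\leq C'.
\end{equation}
We abbreviate
\[
  g_k=\frac{\Gamma(k-\alpha)}{\Gamma(k)},\qquad
  \eta=\frac{12C'\,\Gamma(2r-\alpha+\beta+1)}{\Gamma(2r-\alpha)\,n^\beta}.
\]

\begin{theorem}\label{thm:main}
  Let $\alpha\in(0,1)$, $\beta,C,C',x>0$, $n\geq3$ and $1\leq r\leq n$. The inequality
  \begin{equation}\label{eq:upper}
    \sup_{P\in\Sigma}\PP_P\bigg(\sqrt{n^\alpha L_\alpha(P)}\,\ell(\GT_r,\theta_r)>
    Kre^r\Big[23\sqrt{\frac{x}{ag_r}}+\frac{8(x+\log n)^rx}{ag_r\sqrt Cn^{\alpha/2}}\Big]\bigg)\leq7e^{-x}
  \end{equation}
  holds in each of the following cases:
  \begin{itemize}
    \item[i)] $\eta\leq1$ and $x\leq\frac{C(e/2)^{2r}}{96r^{1+\alpha}}n^\alpha$, with $a=1$ and $K=2^{r(r+1)/\alpha}\,\Gamma(r-\alpha)$;
    \item[ii)] $\eta\leq\alpha$ and $x\leq\frac{\alpha g_rC}{5r4^r}n^\alpha$, with $a=\alpha$ and $K=1$.
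  \end{itemize}
  Conversely, let $\alpha\in(0,1)$ and $0<\beta<\alpha/2$. There is a constant $C(\alpha,\beta)$ such that, whenever $n\geq(12\alpha)^{1/(1-\alpha)}$, $r\geq1$, $0<C\leq\frac1{64\pi\Gamma(1-\alpha)}$ and $C'>C(\alpha,\beta)$,
  \begin{equation}\label{eq:lower}
    \inf_{\hat\theta_r}\sup_{P\in\Sigma}\PP_P\bigg(\sqrt{n^\alpha L_\alpha(P)}\,\ell(\hat\theta_r,\theta_r)>
    \sqrt C\min\Big(\frac r{8\sqrt{6\alpha}},\frac{n^{\alpha/2}}2\Big)\bigg)\geq\frac14.
  \end{equation}
\end{theorem}

The proof is given in Appendix~\ref{sec:proof-main}. Inequality \eqref{eq:lower} is the lower bound of \cite[Theorem~4]{FN}, without the requirement $n\geq4$. Case i) has precisely the hypotheses of the upper bound of that theorem, where the threshold is printed as
\[
  B=16r(4e)^r\sqrt{\frac{(1+\eta')x}{g_r}}+\frac{8r(2e)^r(x+\log n)^rx}{g_r\sqrt Cn^{\alpha/2}},\qquad
  \eta'=\frac{3C'\Gamma(r-\alpha+\beta)}{\Gamma(r-\alpha)n^\beta}\leq\frac\eta4.
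\]
Our threshold is at most $KB$ in case i). Case ii) applies to all large $n$ when the other parameters are fixed. There our threshold is at most $B/\alpha$, and it is at most $B$ itself if $\alpha\geq2^{-r}$.

Two slips in \cite{FN} account for the difference. Lemma~6 there loses the factor $\alpha$ in the identity $g_k-g_{k+1}=\alpha g_k/k$, and in the proof of the upper bound a factor $(2e)^{-2r}$ is written as $(e/2)^{2r}$. The next proposition shows that the printed threshold fails for small $\alpha$ when $r=1$, and for every $\alpha$ when $r$ is large.

\begin{proposition}\label{pro:nec}
  Suppose that \eqref{eq:upper} holds under the hypotheses of case i) with the threshold $K_*(\alpha,r)B$. Then
  \[
    K_*(\alpha,1)\geq10^{-5}\alpha^{-1/2}\qquad\text{and}\qquad
    \liminf_{r\to\infty}\frac{\log K_*(\alpha,r)}{r^2}\geq2\log(e/2)\Big(\frac1\alpha-1\Big)>0.
  \]
\end{proposition}

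The proof is given in Appendix~\ref{sec:proof-nec}, and it plays no part in the proof of Theorem~\ref{thm:main}. By the second inequality, the order $r^2$ of $\log K$ in case i) cannot be reduced. By \eqref{eq:lower}, neither can the order $\alpha^{-1/2}$ of the leading term in case ii).


\section{The rare-type match problem}\label{sec:rare}

The forensic application in \cite{FN} concerns the likelihood ratio $T=\theta_1/\theta_2$, which is estimated by $\hat T=\GT_1/\GT_2$. Write $\ell_r=\ell(\GT_r,\theta_r)$. As observed in \cite{FN}, $\ell(\hat T,T)\leq2(\ell_1+\ell_2)$ whenever $\ell_2\leq1/2$, so \eqref{eq:upper} gives the rate $n^{-\alpha/2}$ for $\hat T$. Our proof of \eqref{eq:lower} uses only the way in which the target responds to a rescaling of the unobserved masses. Since $T$ is homogeneous of degree $-1$ in these masses, the proof applies to $T$ after a change of sign, indicated at the end of Appendix~\ref{sec:proof-lower}. Thus \eqref{eq:lower}, with $r=1$ in the threshold, also holds for the estimation of $T$. This recovers the lower bound proved for \cite[Theorem~5]{FN}.


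\appendix

\section{Proofs}\label{sec:proofs}

We use Bernstein's inequality in the following form \cite[Theorem~2.10]{BLM}. Let $b\geq0$, and let $V_j\leq b$ be independent, with $\sum_j\EE|V_j|<\infty$ and $\sum_j\EE V_j^2\leq v$. Then, for $z>0$,
\begin{equation}\label{eq:bern}
  \PP\Big(\sum_j(V_j-\EE V_j)>\sqrt{2vz}+bz/3\Big)\leq e^{-z}.
\end{equation}
Infinite sums and the value $b=0$ follow from the usual statement by taking limits.

\subsection{Proof of Proposition~\ref{pro:dev}}\label{sec:proof-dev}

Let $\tilde Y_j$ be independent Poisson variables with means $\lambda_j$. We first transfer \eqref{eq:bern} to the sample by the standard comparison for monotone events \cite[Chapter~5]{MU}.

\begin{lemma}\label{lem:mono}
  Let $b\geq0$, and let the functions $f_j\leq b$ be all non-decreasing or all non-increasing, with $\sum_j\EE|f_j(\tilde Y_j)|<\infty$ and $\sum_j\EE f_j(\tilde Y_j)^2\leq v$. Then, for $x>0$,
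  \[
    \PP_P\Big(\sum_j\big[f_j(Y_{n,j})-\EE f_j(\tilde Y_j)\big]>2\sqrt{vx}+bx\Big)\leq2e^{-2x}.
  \]
\end{lemma}

\begin{proof}
  Extend the sample to an infinite sequence, and let $N$ be an independent Poisson variable with mean $n$. Then $(Y_{N,j})_j$ has the law of $(\tilde Y_j)_j$. If the event occurs at size $n$, it also occurs at size $N$ provided that $N\geq n$ (non-decreasing case) or $N\leq n$ (non-increasing case). Each proviso has probability at least $1/2$, because the integer $n$ is a median of $N$ \cite{Choi}. Now apply \eqref{eq:bern} with $z=2x$.
\end{proof}

\paragraph{Control of the estimator}
Put $t=x+\log n\geq2$. Let $Y,Y'$ be independent copies of a Poisson variable, and let $f=I(\cdot\geq k)$. Taking expectations in $(f(Y)-f(Y'))^2\leq(Y-Y')(f(Y)-f(Y'))$ gives
\[
  \operatorname{Var}f(Y)\leq\operatorname{Cov}(Y,f(Y))=k\,\PP(Y=k).
\]
Hence, for $k\in\{r,r+1\}$, Lemma~\ref{lem:mono} applies to $f_j=\pm[I(\cdot\geq k)-\PP(\tilde Y_j\geq k)]$ with $b=1$ and $v=H$. Writing $I(\cdot=r)=I(\cdot\geq r)-I(\cdot\geq r+1)$, as in \cite{BBO}, we get $|M_{n,r}-\mu_r|\leq4\sqrt{Hx}+2x$ outside an event of probability at most $8e^{-2x}$.

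Now $\hat\Theta=M_{n,r}/\kappa$, where $\kappa=\prod_{i=0}^{r-1}(1-i/n)$ satisfies $\kappa\geq r!/r^r\geq e^{-r}$ and $0\leq1-\kappa\leq r(r-1)/(2n)$. Since $r\mu_r\leq\sum_j\lambda_j=n$,
\begin{equation}\label{eq:est}
  |\hat\Theta-\mu_r|\leq e^r\Big(4\sqrt{Hx}+2x+\frac{r-1}2\Big)\leq e^r\big(4\sqrt{Hx}+t^rx\big).
\end{equation}

\paragraph{Control of the missing mass}
We have $\Theta=\sum_jh_j(Y_{n,j})$ with $h_j=(\lambda_j^r/r!)\,I(\cdot=0)$, and
\[
  \sum_j\EE h_j(\tilde Y_j)=\mu_r,\qquad
  \sum_j\EE h_j(\tilde Y_j)^2=\binom{2r}r\mu_{2r}\leq\frac{4^r}2\cdot\frac H{2r}.
\]
For the right tail we truncate, as in \cite{MS,FN}. At most $n$ symbols have $\lambda_j>t$, so all of them are observed, except with probability at most $ne^{-t}=e^{-x}$. Apply Lemma~\ref{lem:mono} to $-h_j$ with $b=0$, and to $h_jI(\lambda_j\leq t)$ with $b=t^r$. Outside an event of probability at most $4e^{-2x}+e^{-x}$, we obtain
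\begin{equation}\label{eq:target}
  -2^r\sqrt{Hx/r}\leq\Theta-\mu_r\leq2^r\sqrt{Hx/r}+t^rx.
\end{equation}
The proposition follows from \eqref{eq:est} and \eqref{eq:target}, because $12e^{-2x}+e^{-x}\leq6e^{-x}$ for $x\geq1$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\subsubsection{Proof of the upper bound}

We may assume $x\geq1$, since otherwise $7e^{-x}>1$. Fix $P\in\Sigma$ and write $L=L_\alpha(P)$.

\begin{lemma}\label{lem:mean}
  For $1\leq k\leq2r$, we have $\big|k\mu_k/(g_kLn^\alpha)-\alpha\big|\leq\eta/4$.
\end{lemma}

\begin{proof}
  Since $\bar F_P$ vanishes near $1$, \eqref{eq:class} forces $C'\geq1$. Therefore $|\bar F_P(y)-Ly^{-\alpha}|\leq C'Ly^{\beta-\alpha}$ for all $y>0$. By Fubini's theorem,
  \[
    k!\,\mu_k=\int_0^\infty\bar F_P(u/n)\,(k-u)u^{k-1}e^{-u}\intd u.
  \]
  With $Ly^{-\alpha}$ in place of $\bar F_P(y)$, the integral equals $\alpha\Gamma(k-\alpha)Ln^\alpha$. As $|k-u|\leq k+u$, this replacement costs at most $C'Ln^{\alpha-\beta}(2k-\alpha+\beta)\Gamma(k-\alpha+\beta)$. To conclude, divide by $\Gamma(k-\alpha)Ln^\alpha$, and note that $\Gamma(k-\alpha+\beta)/\Gamma(k-\alpha)$ increases with $k$ and that $2k-\alpha+\beta\leq3(2r-\alpha+\beta)$.
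\end{proof}

Put $A=ag_rLn^\alpha$. In both cases $\max(\alpha,\eta)\leq a$, and $g_k$ decreases with $k$. By Lemma~\ref{lem:mean}, Proposition~\ref{pro:dev} therefore applies with $H=5A/4$. On its event, if also
\begin{equation}\label{eq:denom}
  \Theta\geq\frac A{4rK},
\end{equation}
then
\[
  \ell(\GT_r,\theta_r)=\frac{|\hat\Theta-\Theta|}\Theta\leq Kre^r\Big[23\sqrt{\frac xA}+\frac{8(x+\log n)^rx}A\Big].
\]
Multiplying by $\sqrt{Ln^\alpha}$ and using $L\geq C$ gives the threshold in \eqref{eq:upper}. It remains to obtain \eqref{eq:denom} at a further cost of at most $e^{-x}$ in probability.

In case ii) there is no further cost. Lemma~\ref{lem:mean} gives $\mu_r\geq3A/(4r)$, and the condition on $x$ gives $2^r\sqrt{Hx/r}\leq A/(2r)$. Thus \eqref{eq:denom} follows from the first inequality of Proposition~\ref{pro:dev}.

In case i), $\eta\leq1$ implies $C'n^{-\beta}\leq1/12$. By \eqref{eq:class}, the set $J=\{j:2^{-(r+1)/\alpha}<\lambda_j\leq2^{-r/\alpha}\}$ then has at least $(\frac{11}{12}2^{r+1}-\frac{13}{12}2^r)Ln^\alpha=\frac342^rLn^\alpha$ elements. Since $(e/2)^2<2$,
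\[
  m:=\sum_{j\in J}e^{-\lambda_j}\geq\frac{|J|}3\geq\frac{2^rLn^\alpha}4\geq24x.
\]
Apply Lemma~\ref{lem:mono} to $f_j=-I(j\in J)I(\cdot=0)$, with $b=0$ and $v=m$. Except with probability at most $2e^{-2x}\leq e^{-x}$, at least $m-2\sqrt{mx}\geq m/2\geq Ln^\alpha/4$ symbols of $J$ are unobserved. Each contributes at least $2^{-r(r+1)/\alpha}/r!=g_r/(rK)$ to $\Theta$, which proves \eqref{eq:denom}.\qed

\subsubsection{Proof of the lower bound}\label{sec:proof-lower}

Let $Z=(Z_0,Z_1,\ldots)$ be independent standard Gaussian variables, and let $c=(1-\alpha)/10$. Define a random distribution $P$ by
\[
  w_0=e^{Z_0/\alpha},\qquad w_j=\Big(\frac{ce^{Z_j}}j\Big)^{1/\alpha}\quad(j\geq1),\qquad
  W=\sum_{j\geq0}w_j,\qquad p_j=\frac{w_j}W.
\]
The sum $W$ is almost surely finite, because it has finite mean. Given $Z$, draw $\Xn$ from $P$. We write $\Pi$ and $\EE_\Pi$ for the joint law and its expectation, and $\EE_Z$ for expectation over $Z$ alone. We shall twice use the bound
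\begin{equation}\label{eq:zipf}
  \sum_{j\geq1}\min\{1,(y/j)^{1/\alpha}\}\leq\int_0^\infty\min\{1,(y/u)^{1/\alpha}\}\intd u=\frac y{1-\alpha}\qquad(y>0).
\end{equation}

Fix an estimator $\hat\theta_r$, and put $U=\hat\theta_r/\theta_r-1$ and $\varepsilon=\min\{r/(8\sqrt{6\alpha n^\alpha}),\,1/2\}$. If $P\in\Sigma$ and $|U|>\varepsilon$, then the event in \eqref{eq:lower} occurs. Hence the supremum in \eqref{eq:lower} is at least
\begin{equation}\label{eq:bayes}
  \Pi(|U|>\varepsilon)-\Pi(P\notin\Sigma).
\end{equation}
We show that the first term is at least $1/2$ and that the second is at most $1/4$.

\paragraph{The first term of \eqref{eq:bayes}}
Fix a possible value $(s_1,\ldots,s_n)$ of the sample, and let $S=\{s_1,\ldots,s_n\}$. Then $\hat\theta_r$ is a constant, while $\theta_1$, $\theta_r$ and the likelihood $\Lambda=\prod_ip_{s_i}$ are functions of $Z$. Consider the derivative
\[
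  D=\alpha\sum_{j\in S}\frac\partial{\partial Z_j}.
\]
We have $Dw_j=w_jI(j\in S)$, and so $DW=(1-\theta_1)W$. Since $\Lambda=W^{-n}\prod_iw_{s_i}$ and $\theta_r=W^{-r}\sum_{j\notin S}w_j^r$,
\begin{equation}\label{eq:deriv}
  D\Lambda=n\theta_1\Lambda,\qquad D\theta_r=-r(1-\theta_1)\theta_r.
\end{equation}
Gaussian integration by parts states that $\EE_Z[\partial F/\partial Z_j]=\EE_Z[Z_jF]$ when $F$ is locally absolutely continuous in $Z_j$ and both integrands are integrable. For $F=\psi\Lambda$ it gives $\EE_Z[\Lambda D\psi]=\EE_Z[\Lambda\psi\xi]$, where
\[
  \xi=\alpha\sum_{j\in S}Z_j-n\theta_1.
\]
Summing over all values of the sample, we obtain
\begin{equation}\label{eq:ibp}
  \EE_\Pi[D\psi]=\EE_\Pi[\psi\xi].
\end{equation}
We use \eqref{eq:ibp} for $\psi=\xi$, for $\psi=1$ and for $\psi=\max\{-\varepsilon,\min\{U,\varepsilon\}\}$. These three functions and $\Lambda$ are uniformly Lipschitz in $(Z_j)_{j\in S}$ and bounded by $n+\sum_{j\in S}|Z_j|$, which justifies the integration by parts. For $\psi=\xi$, the summation is legitimate because $\xi^2$ and $D\xi=\alpha^2|S|+n\theta_1(1-\theta_1)$ are non-negative. It shows that $\EE_\Pi\xi^2\leq2n$, so the sums converge absolutely for the other two choices.

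The choices $\psi=\xi$ and $\psi=1$ give
\[
  \EE_\Pi\xi^2=\EE_\Pi\big[\alpha^2|S|+n\theta_1(1-\theta_1)\big],\qquad
  n\EE_\Pi\theta_1=\alpha\,\EE_\Pi\sum_{j\in S}Z_j.
\]
Both quantities are therefore at most
\[
  \EE_\Pi\big[\alpha^2|S|+n\theta_1\big]=\alpha\,\EE_\Pi\sum_{j\in S}(\alpha+Z_j)\leq\alpha\,\EE_\Pi\sum_{j\in S}e^{Z_j}.
\]
Given $Z$, a symbol $j\geq1$ is observed with probability at most $\min\{1,nw_j/w_0\}$, and $nw_j/w_0=(cn^\alpha e^{Z_j-Z_0}/j)^{1/\alpha}$. Since $(Z_0,Z_j)$ has the law of $(Z_0,Z_1)$, \eqref{eq:zipf} yields
\[
  \EE_\Pi\sum_{j\in S}e^{Z_j}\leq\EE_Ze^{Z_0}+\frac{cn^\alpha}{1-\alpha}\EE_Ze^{2Z_1-Z_0}
  =e^{1/2}+\frac{e^{5/2}}{10}n^\alpha\leq3n^\alpha.
\]
Thus $\EE_\Pi\xi^2\leq3\alpha n^\alpha$. Also $\EE_\Pi\theta_1\leq3\alpha n^{\alpha-1}\leq1/4$, by the assumption on $n$.

Now let $\psi$ be the truncation of $U$. By \eqref{eq:deriv}, $DU=r(1-\theta_1)(1+U)$. This is positive where $|U|\leq\varepsilon\leq1/2$, so the set $\{|U|=\varepsilon\}$ is null, and almost surely
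\[
  D\psi=r(1-\theta_1)(1+U)I(|U|\leq\varepsilon)\geq\frac r2\big[I(|U|\leq\varepsilon)-\theta_1\big].
\]
Since $|\psi|\leq\varepsilon$, identity \eqref{eq:ibp} and the Cauchy-Schwarz inequality give
\[
  \Pi(|U|\leq\varepsilon)\leq\EE_\Pi\theta_1+\frac{2\varepsilon}r\sqrt{\EE_\Pi\xi^2}
  \leq\frac14+\frac{2\sqrt3}{8\sqrt6}<\frac12.
\]

\paragraph{The second term of \eqref{eq:bayes}}
The count $G(u)=\sum_{j\geq1}I(j<ue^{Z_j})$ is a sum of independent indicators. Its mean is $\EE_Z\#\{j\geq1:j<ue^{Z_0}\}$, which lies in $[\sqrt e\,u-1,\sqrt e\,u]$. Apply \eqref{eq:bern} to both tails, with $z=2\log u$, at the integers $u\geq2$. By the Borel-Cantelli lemma and the monotonicity of $G$, almost surely $G(u)=\sqrt e\,u+O(\sqrt{u\log u})$ as $u\to\infty$ through the reals. Since $\bar F_P(y)=I(p_0>y)+G(c(Wy)^{-\alpha})$, almost surely
\[
  L_\alpha(P)=\sqrt e\,cW^{-\alpha},\qquad
  \frac{\bar F_P(y)}{L_\alpha(P)y^{-\alpha}}-1=O\Big(y^{\alpha/2}\sqrt{\log(1/y)}\Big)\quad(y\to0).
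\]
As $\beta<\alpha/2$, the supremum in \eqref{eq:class} is an almost surely finite random variable. Its law depends only on $(\alpha,\beta)$, and we choose $C(\alpha,\beta)$ to be a level that it exceeds with probability at most $0.1$.

For $s>0$, Markov's inequality, the subadditivity of $\min\{1,\cdot\}$ and \eqref{eq:zipf} give
\[
  \Pi(W^\alpha>s)\leq\sum_{j\geq0}\EE_Z\min\{1,s^{-1/\alpha}w_j\}
  \leq\frac{\sqrt e}s\Big(1+\frac c{1-\alpha}\Big)=\frac{11\sqrt e}{10s}.
\]
Take $s=\sqrt e\,c/C$, and use $\Gamma(1-\alpha)\geq e^{-1}\int_0^1u^{-\alpha}\intd u=e^{-1}/(1-\alpha)$. Then
\[
  \Pi(L_\alpha(P)<C)\leq\frac{11C}{1-\alpha}\leq\frac{11e}{64\pi}<0.15.
\]
Hence $\Pi(P\notin\Sigma)\leq1/4$, and \eqref{eq:lower} follows.\qed

\medskip
For the ratio $T=\theta_1/\theta_2$ of Section~\ref{sec:rare}, let $U=\hat T/T-1$, where $\hat T$ is now any estimator. By \eqref{eq:deriv}, $DU=-(1-\theta_1)(1+U)$. The argument above then applies with $r=1$ and with $-\psi$ in place of $\psi$.

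\subsection{Proof of Proposition~\ref{pro:nec}}\label{sec:proof-nec}

For the first claim take $r=1$, $x=4$, $\beta=\alpha/4$, $C=1/(64\pi\Gamma(1-\alpha))$ and $C'>C(\alpha,\beta)$, and let $n\to\infty$. Since $7e^{-4}<1/4$, the number $K_*(\alpha,1)B$ must eventually exceed the threshold in \eqref{eq:lower}. In the limit this reads
\[
  K_*(\alpha,1)\frac{128e}{\sqrt{\Gamma(1-\alpha)}}\geq\frac1{64\sqrt{6\pi\alpha\Gamma(1-\alpha)}},
\]
and $8192e\sqrt{6\pi}<10^5$.

For the second claim fix $\alpha$, let $r\to\infty$, and put
\[
  x=(e/2)^{2r},\qquad m=\lfloor x/r^2\rfloor,\qquad n=m+r,\qquad L=96r^{1+\alpha}n^{-\alpha}.
\]
Let $p_j=(L/j)^{1/\alpha}$ for $j\geq1$. Since $L\to0$, the remaining mass $p_0$ is eventually at least $1/2$. We have $|\bar F_P(y)-Ly^{-\alpha}|\leq1$, so $P\in\Sigma(\alpha,\alpha,L,1/L)$. For this class $\eta\to2^{1+\alpha}/8<1$, and the condition on $x$ in case i) holds with equality.

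Consider the sample made of $r$ zeros followed by $1,2,\ldots,m$. Its probability is at least $2^{-r}p_m^m=e^{-O(x/r)}$, which eventually exceeds $7e^{-x}$. On this sample we must therefore have $\ell(\GT_r,\theta_r)\leq K_*(\alpha,r)B/\sqrt{n^\alpha L}\leq K_*(\alpha,r)B$. On the other hand, $\GT_r\geq n^{-r}$ and $\theta_r\leq p_m^{r-1}$ there, so
\[
  \frac{\GT_r}{\theta_r}\geq\frac1n\Big(\frac m{96r^{1+\alpha}}\Big)^{(r-1)/\alpha}=x^{(1+o(1))r/\alpha},
  \qquad\text{while}\qquad B=x^{(1+o(1))r}.
\]
The claim follows, because $r\log x=2\log(e/2)\,r^2$.\qed


\end{document}
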